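\documentclass[11pt, letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{setup}[theorem]{Setup}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
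\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\sC}{\mathscr C}
\newcommand{\bj}{\mathbf j}
\newcommand{\cHom}{\mathcal{H}om}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\AJ}{AJ}

\title[A birational Torelli theorem for twisted bundles]{A birational Torelli theorem for the moduli spaces of twisted vector bundles on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The moduli spaces of stable twisted vector bundles on a curve, with fixed determinant and coprime rank and degree, are geometrically rational. We show that over the ground field their function fields remember the curve and the twist. Suppose that the curve has a rational point and genus $g\geq2$, that its Jacobian has endomorphism ring $\ZZ$, and that the period is prime to $g-1$. Then, in every rank, the moduli space is stably rational exactly when the Brauer class is constant, and a stable birational equivalence with another such space gives a homomorphism of Jacobians carrying one class to the other. For a very general complex curve no condition on the period is needed. In genus at least four this yields a complete stable birational classification over function fields of complex curves. The proof plays a decomposition of the diagonal against a pencil of Hecke modifications.
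\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The birational form of the Torelli problem asks whether a curve is determined by the function field of a variety attached to it. We study this problem for moduli spaces of twisted vector bundles over non-closed fields.

For ordinary bundles on a complex curve, the moduli space with fixed determinant and coprime rank and degree determines the curve, by work of Mumford--Newstead \cite{MN68}, Narasimhan--Ramanan \cite{NR75} and others. Its function field remembers only the dimension, since King--Schofield \cite{KS99} proved that it is rational.

Over a general field, a Brauer class on the curve gives a form of this variety, namely the moduli space of twisted bundles \cite{Lie07}. Rational points on these forms govern the period--index problem for the curve \cite{Lie08}. Ghosh--Gong--Lieblich \cite{GGL26} recently proved Torelli theorems for them. Under their hypotheses, an isomorphism of twisted moduli spaces gives an isomorphism of curves which respects the Brauer classes up to sign and constants.

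Less is known about the birational geometry of these forms. In rank $2$ and genus $2$ they are intersections of two quadrics in a Brauer--Severi fivefold. Hassett--Tschinkel \cite{HT21} and Benoist--Wittenberg \cite{BW23} showed that a smooth intersection of two quadrics in $\PP^5$ is rational exactly when it contains a line. Their obstruction, a torsor under the intermediate Jacobian, belongs to dimension three. It also does not obstruct stable rationality in general, as examples of Tschinkel--Zhang \cite{TZ26} show. For rank $2$ on hyperelliptic curves, the relevant varieties are Fano schemes of $(g-2)$-planes on intersections of two quadrics in $\PP^{2g+1}$. Ji--Suzuki \cite{JS25} proved that these are rational when there is a $(g-1)$-plane, and obtained a converse for an auxiliary threefold. In a different direction, Voisin \cite{Voi26} proved stable birational Torelli theorems for several families of complex Fano threefolds.

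This paper treats all ranks and all genera $g\geq2$. Every curve $C/k$ is assumed to have a rational point, and $J$ denotes its Jacobian. The Leray spectral sequence gives a map
$$\lambda_C:\Br(C)\longrightarrow H^1(k,J)$$
with kernel $\Br(k)$. By a \emph{twisted moduli space} we mean the smooth projective variety $M=M_C^\alpha(r,\cL)$ of stable $\alpha$-twisted bundles of rank $r$ and determinant $\cL$. Here $r\geq2$ is invertible in $k$, the class $\alpha$ lies in $\Br(C)[r]$, and rank and degree are coprime after geometric untwisting; see Setup~\ref{setup}. We call $(C,\alpha)$ \emph{admissible} in either of the following cases.
\begin{enumerate}
\item[(A)] $\End_k(J)=\ZZ$, and the order of $\lambda_C(\alpha)$ is prime to $g-1$.
\item[(B)] $k\supset\CC$, and $C$ is the base change of a complex curve whose Jacobian has Hodge group $\mathrm{Sp}_{2g}$. The class $\alpha$ is arbitrary.
\end{enumerate}
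Case (B) includes very general curves and very general hyperelliptic curves. We call $C$ \emph{isogeny-rigid} if every curve over $k$ whose Jacobian is $k$-isogenous to $J$ is isomorphic to $C$. Lemma~\ref{lem:rigid} verifies this for very general complex curves of genus at least $4$, and for curves with large Galois image.

\begin{theorem}[Birational Torelli theorem for twisted vector bundles]\label{main}
Let $M=M_C^\alpha(r,\cL)$ and $M'=M_{C'}^{\alpha'}(r',\cL')$ be twisted moduli spaces over a field $k$, and suppose that $(C,\alpha)$ is admissible.
\begin{enumerate}
\item The following are equivalent: $M$ is stably rational; $M$ is retract rational; $\alpha\in\Br(k)$.
\item If $M$ and $M'$ are stably birational over $k$, there is a $k$-homomorphism $\phi:J'\to J$ with
$$\lambda_C(\alpha)=\phi_*\lambda_{C'}(\alpha').$$
In particular, if $\alpha\notin\Br(k)$, then $J$ is an isogeny factor of $J'$.
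\item Suppose also that $C$ is isogeny-rigid and that $\lambda_C(\alpha)$ has order $r$. If $M$ and $M'$ are birational over $k$, then $r=r'$, and there is an isomorphism $\sigma:C\xrightarrow{\sim}C'$ such that $\alpha$ and $\sigma^*\alpha'$ generate the same subgroup of $\Br(C)/\Br(k)$.
\end{enumerate}
\end{theorem}

No admissibility is asked of $(C',\alpha')$. The appearance of a cyclic subgroup recalls Amitsur's theorem on Brauer--Severi varieties \cite{Ami55}. As in that theorem, there is a stable converse.

\begin{theorem}[Stable birational classification]\label{classification}
Let $k$ be the function field of a complex curve, let $C/k$ be the base change of a very general complex curve of genus $g\geq4$, and let $C'/k$ have genus at most $g$. If $\alpha\neq0$, then twisted moduli spaces $M_C^\alpha(r,\cL)$ and $M_{C'}^{\alpha'}(r',\cL')$ are stably birational if and only if there is an isomorphism $\sigma:C\xrightarrow{\sim}C'$ with $\langle\alpha\rangle=\langle\sigma^*\alpha'\rangle$ in $\Br(C)$.
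\end{theorem}

All the varieties in Theorem~\ref{classification} are geometrically rational, have rational points, and have Picard group $\ZZ$ and trivial Brauer group. Without a condition on the period, we have the following result.

\begin{theorem}\label{allperiods}
Let $M=M_C^\alpha(r,\cL)$ be a twisted moduli space with $\End_k(J)=\ZZ$. If $M$ is retract rational, then $(g-1)\alpha\in\Br(k)$. If $k$ is a number field and $\End(J_{\bar k})=\ZZ$, then only finitely many classes in $\Br(C)/\Br(k)$ admit a retract rational twisted moduli space, of any rank and determinant.
\end{theorem}

We do not decide the remaining classes killed by $g-1$, and we do not treat Jacobians with extra endomorphisms. We also leave open whether the stably birational spaces of Theorem~\ref{classification} are birational when their dimensions agree.

The proof has three parts. Let $T$ be the $J$-torsor of twisted line bundles, with class $\tau=\lambda_C(\alpha)$. The obstruction is the image $\theta\tau$ of $\tau$ in $H^1(k,\CH^2(J_{\bar k}))$ under intersection with a theta divisor. Write $N$ for its order.

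\subsubsection*{Divisors splitting the torsor}
A retract rational variety has a decomposition of the diagonal in the sense of Bloch--Srinivas \cite{BS83}; its use against stable rationality is due to Voisin \cite{Voi15} and Colliot-Th\'el\`ene--Pirutka \cite{CTP16}. We let it act on $\Pic(M)$. For each prime $p\mid r$, this gives a divisor $D\subset M$ of degree prime to $p$ such that $T$ has a point of degree prime to $p$ over $k(D)$.

\subsubsection*{A pencil of Hecke modifications}
The degree of $D$ is measured on a rational curve $\ell$ defined over $\bar k$. We realize $\ell$ as a zero locus inside a $k$-scheme of Hecke modifications along the fibres of a map $C\to\PP^1$. The Koszul complex then expresses the degree through Euler characteristics on products $B\times T$. Because the modifications move in a pencil, each $B$ is a curve, whatever the dimension of $M$.

\subsubsection*{Euler characteristics on the torsor}
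A Fourier transform and a computation with determinants of cohomology show that all these Euler characteristics are divisible by $N$. Hence $N=1$. The Torelli statements follow by applying this over the function field of the torsor attached to $M'$.

\subsection{Structure of the paper}
Section~\ref{sec:models} fixes the moduli problem and proves the positive statements, by comparing $M$ with a Weil restriction. Section~\ref{sec:euler} studies the class $\theta\tau$ and proves the divisibility of Euler characteristics. Section~\ref{sec:hecke} constructs the Hecke pencil and derives the obstruction. Section~\ref{sec:torelli} proves the three theorems.

\subsection{Notation}
We write $k_s\subset\bar k$ for a separable and an algebraic closure, and $\overline X=X_{\bar k}$. The curves $C,C'$ are smooth, projective and geometrically connected, and $C^{(n)}$ is the $n$th symmetric power. For a scheme $Y$, the letter $\pi$ denotes the projection to $Y$ from $C\times Y$, or from the product of $Y$ with symmetric powers of $C$. Pullbacks along projections are often omitted.

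\section{Twisted moduli spaces and their birational models}\label{sec:models}
In this section, we recall the moduli problem and show that, in the presence of a rational bundle, its stable birational type depends only on $C$ and $\langle\alpha\rangle$.

\subsection{The twisted Jacobian and universal bundles}

\begin{setup}\label{setup}
Let $C/k$ have genus $g\geq2$, fix $x_0\in C(k)$, and let $r\geq2$ be invertible in $k$. Fix a $\mu_r$-gerbe $\sC\to C$ with Brauer class $\alpha$, and a line bundle $\cL$ on $C$. A twisted sheaf is a sheaf of weight one on $\sC$. Sheaves of weight zero, such as the determinant of a twisted bundle of rank $r$, are identified with sheaves on $C$. Over $k_s$ there is a twisted line bundle $L$, and we assume that $\deg\cL-\deg L^{\otimes r}$ is prime to $r$.

Let $\cB$ be the fibre over $\cL$ of the determinant map from the stack of twisted bundles of rank $r$ to $\Pic_{C/k}$. Let $\cM\subset\cB$ be the stable locus, and let $M=M_C^\alpha(r,\cL)$ be its moduli space.
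\end{setup}

Tensoring with $L^{-1}$ identifies these objects over $k_s$ with their untwisted analogues. Thus $M$ is smooth, projective and geometrically integral of dimension $(r^2-1)(g-1)$, and $\cM\to M$ is a $\GG_m$-gerbe. Moreover, $\cB$ is smooth, $\cB\setminus\cM$ has codimension at least $2$, and $\Pic(\overline M)\cong\ZZ$; see \cite[Sections~2--3]{Hof12} for arbitrary characteristic. A universal twisted bundle on $\sC\times M$ exists exactly when the gerbe is trivial. For untwisted bundles it is trivial, since the lines $\det E_{x_0}$ and $\det R\Gamma(E)$ have coprime weights.

\begin{lemma}\label{lem:universal}
If $\cM(k)\neq\varnothing$, then there is a universal twisted bundle on $\sC\times M$.
\end{lemma}

\begin{proof}
The class of $\cM\to M$ vanishes over $k_s$. Since $H^1(k,\Pic(M_{k_s}))=0$, the Hochschild--Serre spectral sequence shows that it comes from $\Br(k)$. It vanishes at a rational point of $M$, so it is zero.
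\end{proof}

Let $T$ be a connected component of the Picard scheme of twisted line bundles. It is a $J$-torsor, and its class $\tau$ is $\lambda_C(\alpha)$, with the appropriate sign convention for $\lambda_C$; see \cite[Section~3.2.2]{Lie08}. In particular $r\tau=0$. If $\alpha(x_0)=0$, we can rigidify twisted line bundles at $x_0$. This gives a universal twisted line bundle $\cU$ on $\sC\times T$ whose restriction over $x_0$ is constant along $T$.

\begin{lemma}\label{lem:basechange}
Let $X/k$ be smooth, projective and geometrically integral, and put $F=k(X)$. Then $\End_F(J_F)=\End_k(J)$. The kernel of $H^1(k,J)\to H^1(F,J)$ is zero if $X(k)\neq\varnothing$ or if $X$ is a Brauer--Severi variety. If $X$ is a torsor under an abelian variety $J'$, every class in the kernel is $\phi_*[X]$ for some $\phi\in\Hom_k(J',J)$.
\end{lemma}

\begin{proof}
Homomorphisms of abelian varieties are unchanged by primary field extensions. A $J$-torsor with an $F$-point receives a rational map from $X$, which is a morphism by \cite[Theorem~3.1]{Mil86}. In the first case this gives a $k$-point of the torsor. In the second the morphism is constant, with the same conclusion. In the third, the rigidity lemma makes it equivariant for a unique homomorphism $\phi$.
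\end{proof}

\subsection{A Weil restriction model}
The following is a twisted version of the description of bundles by matrix divisors; compare \cite{BGL94}. For $n\geq2g+1$, let $K_n$ be the function field of $|nx_0|$ and let $K_n'$ be that of the universal divisor. The field $K_n'$ contains $k(C)$ and is separable of degree $n$ over $K_n$. For a Brauer--Severi variety $P$ over $k(C)$, put
$$R_n(P):=\Res_{K_n'/K_n}P_{K_n'}.$$
We regard its function field as an extension of $k$.

\begin{proposition}\label{prop:model}
Suppose that there are a universal twisted bundle $\cE$ on $\sC\times M$ and a bundle $E\in\cB(k)$. Let $P$ be the Brauer--Severi variety of rank-one quotients of $E$ at the generic point of $C$. Then $M$ is stably birational over $k$ to $R_n(P)$ for every sufficiently large multiple $n$ of $r$.
\end{proposition}

\begin{proof}
Put $E_0=E(\frac nr x_0)$. For large $n$, we have $H^1(\cHom(\cE_s,E_0)(-2x))=0$ for all geometric points $s\in M$ and $x\in C$. Hence $\cH=\pi_*\cHom(\cE,E_0)$ is a vector bundle on $M$ compatible with base change, and its fibres surject onto the first jets at each $x$. Among first jets of $r\times r$ matrices, those whose determinant vanishes to order two have codimension two. Therefore the open set $U\subset\PP(\cH)$ of maps whose determinant has only simple zeros is nonempty.

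Let $Q'$ be the scheme of length-$n$ quotients of $E_0$ whose divisor is a geometrically reduced member of $|nx_0|$. Taking cokernels identifies $U$ with the open set of $Q'$ where the kernel is stable. A quotient with reduced divisor $D$ is a rank-one quotient of $E_0|_D$. So $Q'$ is smooth over $|nx_0|$, with geometrically integral generic fibre $R_n(P)$. Thus $\PP(\cH)$ and $R_n(P)$ have the same function field.
\end{proof}

\begin{corollary}\label{cor:positive}
\begin{enumerate}
\item Let $M$ and $M'$ be twisted moduli spaces for the same curve, with $\cM(k)$ and $\cM'(k)$ nonempty. If $\langle\alpha\rangle=\langle\alpha'\rangle$, then $M$ and $M'$ are stably birational.
\item If $\tau=0$, then $M$ is stably rational.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply Lemma~\ref{lem:universal} and Proposition~\ref{prop:model} with a large $n$ divisible by both ranks. Each of $P$ and $P'$ splits over the function field of the other, so they are stably birational over $k(C)$. Separable Weil restriction preserves products, affine spaces and dense open immersions. Hence $R_n(P)$ and $R_n(P')$ are stably birational.

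For (2), a point of $T(k)$ gives a twisted line bundle $L$ over $k_s$ whose isomorphism class is Galois invariant. The class of $\cL\otimes L^{-r}$ descends to a line bundle $\cL_0$ on $C$, because $C(k)\neq\varnothing$. Tensoring with $L^{-1}$ descends to an isomorphism of $M$ with the untwisted space $M_C(r,\cL_0)$. Proposition~\ref{prop:model} applies to that space with $E=\cO^{r-1}\oplus\cL_0$, and $P$ is then a projective space.
\end{proof}

\section{Euler characteristics on a Jacobian torsor}\label{sec:euler}
In this section, $k$ is perfect, $G=\Gal(\bar k/k)$, and $T$ is a $J$-torsor of class $\tau$. Moduli spaces of higher rank play no role.

\subsection{The obstruction class}
Let $\epsilon:C\to J$ be the Abel--Jacobi map based at $x_0$, and let $\Theta\subset J$ be the image of $C^{(g-1)}$, with N\'eron--Severi class $\theta$. Let $\cP$ be the Poincar\'e bundle on $J\times J$, trivial on both axes, with the sign for which $\cP_a:=\cP|_{J\times\{a\}}$ satisfies $\epsilon^*\cP_a=a$. It is additive in each variable.

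Let $m$ be the order of $\tau$. Since $J(\bar k)$ is divisible, we can choose $t\in T(\bar k)$ so that the cocycle $a_\gamma=t-\gamma t$ takes values in $J[m](\bar k)$. It represents $\tau$ up to a sign, which will be immaterial. Let $\cP_T$ be the pullback of $\cP$ to $\overline{J\times T}$ by $(z,t')\mapsto(z,t'-t)$. Then
\begin{equation}\label{eq:conjugate}
{}^\gamma\cP_T\cong\cP_T\otimes\pr_J^*\cP_{a_\gamma}\qquad(\gamma\in G).
\end{equation}

\begin{definition}
Let $\theta\tau\in H^1(k,\CH^2(\overline J))$ be the image of $\tau$ under the homomorphism
$$J(\bar k)\longrightarrow\CH^2(\overline J),\qquad a\longmapsto\Theta\cdot c_1(\cP_a).$$
We denote its order by $N$. It divides $m$.
\end{definition}

We will use twice that cup product with $\theta$ is injective from $H^1$ to $H^3$ of a Jacobian with $\ZZ/p$-coefficients, for $p$ invertible. Indeed, $\theta\wedge v=0$ with $v\neq0$ would force the symplectic form $\theta$ to have rank at most two, whereas $g\geq2$.

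\begin{proposition}\label{prop:detect}
Suppose that $\theta\tau=0$. Then $(g-1)\tau=0$. Moreover, $\tau=0$ in each of the following cases.
\begin{enumerate}
\item The curve $C$ is as in \textup{(B)}, with $x_0$ a complex point.
\item The field $k$ is the perfect closure of a henselian discretely valued field with algebraically closed residue field $\kappa$, the curve $C$ has good reduction, and $m$ is invertible in $\kappa$.
\end{enumerate}
\end{proposition}

\begin{proof}
Define $\mu:C\times C\to J$ by $\mu(x,y)=\epsilon(x)+\epsilon(y)$. By Riemann's theorem, $\mu^*\Theta$ restricts on $\{x\}\times C$ to the degree-$g$ class $K_C-(g-3)x_0-x$. Also $\mu^*\cP_a=a\boxtimes a$. Therefore
$$\pr_{2*}\mu^*\bigl(\Theta\cdot c_1(\cP_a)\bigr)=-a+ga\quad\text{in }\Pic(\overline C).$$
Since $x_0$ splits the degree map, $H^1(k,J)=H^1(k,\Pic(\overline C))$. This proves $(g-1)\tau=0$.

In case (1), write $J=J_0\times_\CC k$. We construct a $G$-equivariant left inverse to $a\mapsto\Theta\cdot c_1(\cP_a)$. The Abel--Jacobi map $\AJ$ sends the algebraically trivial classes in $\CH^2(J_0)$ onto an abelian subvariety $A$ of the intermediate Jacobian. It corresponds to a Hodge substructure of $H^3(J_0,\QQ)$ of level one, and algebraic families of cycles give morphisms to $A$; see \cite{Mur85}. By the assumption on the Hodge group, the primitive part of $H^3(J_0,\QQ)$ is zero or irreducible of level three. So $A$ corresponds to $\theta\cup H^1$. The injectivity noted above shows that $a\mapsto\AJ(\Theta\cdot c_1(\cP_a))$ is an isomorphism $J_0\to A$.

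As $J_0(\CC)$ is divisible, $\AJ$ extends to a homomorphism $\rho:\CH^2(J_0)\to A(\CC)=J_0(\CC)$. Let $S$ be a smooth connected complex variety and let $z\in\CH^2(J_0\times S)$. The map
$$s\longmapsto\rho(z_s)=\rho(z_{s_0})+\AJ(z_s-z_{s_0})$$
is a morphism $S\to J_0$, and this construction commutes with pullback in $S$. Pass to the limit over the smooth finitely generated $\CC$-subalgebras of $\bar k$. We get a homomorphism $\CH^2(\overline J)\to J(\bar k)$ which commutes with all $\CC$-automorphisms of $\bar k$. It is the required left inverse.

In case (2), consider the specialization map $\CH^2(\overline J)\to\CH^2(J_\kappa)$ of \cite[Section~20.3]{Ful98}. It is $G$-invariant, so it kills the values of every coboundary. Thus $\Theta\cdot c_1(\cP_{\bar a_\gamma})=0$, where $\bar a_\gamma$ is the reduction of $a_\gamma$. For $p\mid m$, Bloch's maps
$$\CH^i(J_\kappa)[p^\infty]\longrightarrow H^{2i-1}(J_\kappa,\QQ_p/\ZZ_p(i))$$
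commute with correspondences, and for $i=1$ the map is the Kummer isomorphism \cite{Blo79}. Since cup product with $\theta$ is injective on $H^1$, we obtain $\bar a_\gamma=0$. Reduction is injective on $J[m]$, so $a_\gamma=0$ for all $\gamma$.
\end{proof}

\subsection{A divisibility theorem}
Let $B_1,B_2$ be smooth projective connected curves with $k$-points, and let $J_1,J_2$ be their Jacobians. A line bundle $\cN$ on $\overline{B_1\times B_2}$ induces a homomorphism
$$\overline J_1\longrightarrow\overline J_2,\qquad\sum n_iy_i\longmapsto\sum n_i\,\cN|_{\{y_i\}\times B_2},$$
and likewise one in the other direction. We call these transposes of each other. They are dual with respect to the canonical principal polarizations.

\begin{lemma}\label{lem:reciprocity}
Let $a^i_\gamma\in J_i(\bar k)$ be cocycles with classes $\tau_i$. Let $V\in K_0(\overline{B_1\times B_2})$ satisfy
$${}^\gamma V=V\otimes(a^1_\gamma\boxtimes a^2_\gamma)\qquad(\gamma\in G).$$
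Let $\rho$ be the rank of $V$ and $d_1$ its degree on a fibre $B_1\times\{y\}$. Then the homomorphism $\phi:J_1\to J_2$ induced by $\det V$ is defined over $k$, and
$$\rho\tau_2=0,\qquad d_1\tau_2+\phi_*\tau_1=0.$$
\end{lemma}

\begin{proof}
Conjugation changes $\det V$ only by pullbacks from the factors, so $\phi$ is $G$-equivariant. Restricting $\det V$ over a $k$-point of $B_1$ exhibits $\rho a^2_\gamma$ as a coboundary in $\Pic(\overline B_2)$. As $B_2(k)\neq\varnothing$, this gives $\rho\tau_2=0$.

Put $\delta=\det R\pr_{2*}V$. Twisting $V$ by a point $y\in B_1(\bar k)$ adds $\det V|_{\{y\}\times B_2}$ to $\delta$. The rank of $R\pr_{2*}V$ is $d_1+\rho\chi(\cO_{B_1})$. Hence
$${}^\gamma\delta-\delta=\phi(a^1_\gamma)+\bigl(d_1+\rho\chi(\cO_{B_1})\bigr)a^2_\gamma,$$
which gives the second relation.
\end{proof}

\begin{proposition}\label{prop:euler}
Assume that $\End_k(J)=\ZZ$. Let $B$ be a reduced projective $k$-scheme of dimension at most one, such that the normalization of each one-dimensional component has a $k$-point. Let $u:B\to J$ be a $k$-morphism, and let $\cN$ be a line bundle on $\overline B$. For every coherent sheaf $W$ on $B\times T$, the integer
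$$\chi\bigl(\overline{B\times T},\,W\otimes(u\times1)^*\cP_T\otimes\cN\bigr)$$
is divisible by $N$.
\end{proposition}

\begin{proof}
First let $B$ be a smooth connected curve with a $k$-point $y_0$. Define $\mu:B\times J\to J$ by $\mu(y,z)=u(y)+z$. Pushing forward along $T$, set
$$V:=R\pr_{B\times J\,*}\bigl(W\otimes(\mu\times1)^*\cP_T\bigr)\in K_0(\overline{B\times J}).$$
Since $W$ and $\mu$ are defined over $k$, equation~\eqref{eq:conjugate} gives
\begin{equation}\label{eq:V}
{}^\gamma V=V\otimes(u^*\cP_{a_\gamma}\boxtimes\cP_{a_\gamma}).
\end{equation}
Let $\rho$ be the rank of $V$, and let $d$ be its degree on $B\times\{0\}$. The Euler characteristic in question is $d+\rho\chi(\cN)$. Put $V_0=V|_{\{y_0\}\times J}$. By \eqref{eq:V}, the N\'eron--Severi class of $c_1(V_0)$ is $G$-invariant. The group $\NS(\overline J)^G$ embeds in $\End_k(J)=\ZZ$ with $\theta\mapsto1$, so this class is $b\theta$ for some integer $b$.

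Restrict $V$ to $B\times C$ by $1\times\epsilon$. Its degree along $C$ is $bg$. Let $\phi:J_B\to J$ and $\phi':J\to J_B$ be the homomorphisms induced by its determinant. Define $\psi:J\to J_B$ by $\psi(a)=u^*\cP_a$, and let $\psi'$ be its transpose. Lemma~\ref{lem:reciprocity}, applied in both directions, gives
$$\rho\tau=0,\qquad d\tau+(\phi\psi)_*\tau=0,\qquad bg\,\psi_*\tau+\phi'_*\tau=0.$$
The endomorphisms $\phi\psi$ and $\psi'\phi'$ are exchanged by the Rosati involution. Both are integers, so they are equal. Apply $\psi'$ to the third relation and subtract it from the second. With $\nu=\psi'\psi\in\ZZ$, we get
\begin{equation}\label{eq:d}
(d-bg\nu)\tau=0.
\end{equation}

We claim that $N\mid b$. Write $c_\gamma=c_1(\cP_{a_\gamma})$. By \eqref{eq:V},
$${}^\gamma c_2(V_0)-c_2(V_0)=(\rho-1)\,c_1(V_0)\,c_\gamma+\binom\rho2c_\gamma^2\quad\text{in }\CH^2(\overline J).$$
The class $c_\gamma$ is torsion and $\Pic^0(\overline J)$ is divisible, so $c_\gamma\cdot\Pic^0(\overline J)=0$. The right side is therefore $(\rho-1)b\,\Theta\cdot c_\gamma$, and $(\rho-1)b\,\theta\tau=0$. Since $\rho\tau=0$, the claim follows. Together with \eqref{eq:d}, it shows that $N$ divides both $\rho$ and $d$.

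In general, the localization sequence shows that $G_0(B\times T)$ is generated by pushforwards from the products of $T$ with the normalized components and with the closed points of $B$. The former have just been treated. Over a geometric point of $B$, the twisting line bundle is algebraically trivial. So a sheaf over a closed point contributes $\chi(T,W')$, where $W'$ is its pushforward to $T$. This is the case $B=\PP^1$, $u=0$, $\cN=\cO$ and $W=\cO\boxtimes W'$.
\end{proof}

\section{The obstruction to a decomposition of the diagonal}\label{sec:hecke}
In this section, we prove that a decomposition of the diagonal of $M$ forces $\theta\tau=0$. We work under the following conditions, which Section~\ref{sec:torelli} arranges by a base change.

\begin{setup}\label{split}
In Setup~\ref{setup}, assume that $k$ is perfect, that $\End_k(J)=\ZZ$, and that:
\begin{enumerate}
\item $\alpha(x_0)=0$, so that $\cU$ exists on $\sC\times T$;
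\item there is a universal twisted bundle $\cE$ on $\sC\times M$;
\item there are a twisted bundle $E_0$ of rank $r$ and a finite map $f:C\to\PP^1$ of degree $n$, such that $\det E_0\cong\cL\otimes f^*\cO(1)$ and $f^{-1}(0)$ consists of $n$ distinct $k$-points.
\end{enumerate}
We write $\det\cE=\cL\boxtimes H$ with $H\in\Pic(M)$.
\end{setup}

\subsection{A pencil of Hecke modifications}

\begin{construction}\label{constr}
Let $Q$ be the Quot scheme of length-$n$ twisted quotients of $E_0$, with universal sequence
$$0\longrightarrow\cK\longrightarrow E_0\longrightarrow\cQ\longrightarrow0.$$
After untwisting it is an ordinary Quot scheme, so it is smooth and projective of dimension $rn$. The determinant of $\cK\to E_0$ defines $\dv:Q\to C^{(n)}$. The fibres of $f$ define $\PP^1\to C^{(n)}$, and we set
$$Z:=Q\times_{C^{(n)}}\PP^1.$$
On $C\times Z$ we have $\det\cK\cong\cL\boxtimes\cO_{\PP^1}(-1)$. Hence $\cK$ defines a $k$-morphism $h:Z\to\cB$.

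Over $\bar k$, choose a full flag of subbundles of $E_0$, with successive quotients $L_1,\ldots,L_r$. Let $S$ be the member of rank $r-1$, so that $E_0/S=L_r$. The composite $S\to E_0\to\cQ$ is a section of the vector bundle
$$\cT:=\pi_*\cHom(S,\cQ),$$
which has rank $n(r-1)$. Its zero scheme in $\overline Q$ is the Quot scheme of $L_r$, and $\dv$ maps this isomorphically onto $\overline C^{(n)}$. Its zero scheme in $\overline Z$ is therefore a curve $\ell\cong\PP^1_{\bar k}$.
\end{construction}

A morphism of smooth varieties is smooth along any section. So $\overline Z$ is smooth of dimension $n(r-1)+1$ along $\ell$, and the section of $\cT$ on $\overline Z$ is regular. Consequently the Koszul complex
\begin{equation}\label{eq:koszul}
\cO\longrightarrow\cT\longrightarrow{\textstyle\bigwedge^2}\cT\longrightarrow\cdots\longrightarrow\det\cT
\end{equation}
on $\overline Z$ resolves $\det\cT|_\ell$.

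Every line bundle on $\cM$ extends uniquely to $\cB$. For $D\in\Pic(M)$, we write $D\cdot\ell$ for the degree on $\ell$ of the pullback of this extension by $h$.

\begin{lemma}\label{lem:degree}
We have $H\cdot\ell\equiv-1\pmod r$.
\end{lemma}

\begin{proof}
Over $\cM$, the tautological bundle $\cE^u$ of the stack differs from $\cE$ by a line bundle on $\cM$. Hence $H$ and $(\det\cE^u)|_{x_0}$ differ by an $r$th power in $\Pic(\cM)=\Pic(\cB)$. The latter pulls back to $(\det\cK)|_{x_0}=\cO_{\PP^1}(-1)$.
\end{proof}

We next record the standard description of exterior powers of tautological bundles by sheaves on symmetric powers. Let $Y$ be a projective $k$-scheme, and let $q:C^j\times Y\to C^{(j)}\times Y$ be the quotient map. A line bundle $\cN$ on $\overline{C\times Y}$ is trivial near any finite set. So $\cN^{\boxtimes j}$ descends, with its permutation action, to a line bundle $\cN^{(j)}$ on $\overline{C^{(j)}\times Y}$. External products here are taken over $Y$.

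\begin{lemma}\label{lem:exterior}
Let $\cR$ be a coherent sheaf on $C\times Y$ which is flat and has finite support over $Y$. There is a coherent subsheaf $\cR^{\langle j\rangle}\subset q_*(\cR^{\boxtimes j})$, defined over $k$, such that for every line bundle $\cN$ on $\overline{C\times Y}$,
$$\pi_*\bigl(\cR^{\langle j\rangle}\otimes\cN^{(j)}\bigr)\cong{\textstyle\bigwedge^j}\pi_*(\cR\otimes\cN).$$
\end{lemma}

\begin{proof}
Take the image of the operator $\sum_{w\in\mathfrak S_j}\operatorname{sgn}(w)w$. Direct image is exact on sheaves with finite support over $Y$. By the projection formula, the left side is thus the image of the same operator on $(\pi_*(\cR\otimes\cN))^{\otimes j}$. For a vector bundle, this image is the $j$th exterior power in every characteristic.
\end{proof}

\subsection{Divisors splitting the torsor}

\begin{theorem}\label{thm:divisor}
In Setup~\ref{split}, let $D\subset M$ be a prime divisor such that $T_{k(D)}$ has a closed point of degree $e$. Then $N$ divides $e\,(D\cdot\ell)$.
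\end{theorem}

\begin{proof}
Let $\widetilde D\subset M\times T$ be the closure of the given point. The complex $R\pr_{M*}\cO_{\widetilde D}$ has rank zero and determinant $\cO_M(eD)$. Take the inverse image of $\widetilde D$ in $\cM\times T$, and then its closure in $\cB\times T$. The structure sheaf of this closure is perfect, because $\cB\times T$ is smooth. Let $\cG$ be its derived pullback to
$$Y:=Z\times T.$$
It is a perfect complex defined over $k$. By base change, $\cF:=R\pr_{Z*}\cG$ has rank zero, and $\det\cF$ has degree $e(D\cdot\ell)$ on $\ell$. Therefore
$$e(D\cdot\ell)=\chi\bigl(\ell,(\cF\otimes\det\cT)|_\ell\bigr),$$
where the restriction is derived.

The bundle $\cT$ has a filtration with quotients $\pi_*(\cQ\otimes L_i^{-1})$ for $1\leq i\leq r-1$. By \eqref{eq:koszul}, the last Euler characteristic is a signed sum of the integers
$$\chi_\bj:=\chi\Bigl(\overline Y,\ \cG\otimes\bigotimes_{i=1}^{r-1}{\textstyle\bigwedge^{j_i}}\pi_*(\cQ\otimes L_i^{-1})\Bigr),\qquad\bj=(j_1,\ldots,j_{r-1}).$$
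We show that $N$ divides each $\chi_\bj$.

On $\sC\times Y$, write
$$\cQ\otimes L_i^{-1}=\cR\otimes\cN_i,\qquad\cR:=\cQ\otimes\cU^{-1},\qquad\cN_i:=\cU\otimes L_i^{-1}.$$
Both factors have weight zero. The sheaf $\cR$ is defined over $k$, while $\cN_i$ is a line bundle on $\overline{C\times T}$. Put $C^{(\bj)}=\prod_iC^{(j_i)}$, and push forward along $Z$ to define
$$W_\bj:=R\pr_{C^{(\bj)}\times T\,*}\Bigl(\cG\otimes^{L}\bigl(\cR^{\langle j_1\rangle}\boxtimes\cdots\boxtimes\cR^{\langle j_{r-1}\rangle}\bigr)\Bigr).$$
This is a bounded complex of coherent sheaves defined over $k$. Lemma~\ref{lem:exterior} and the projection formula give
\begin{equation}\label{eq:chij}
\chi_\bj=\chi\Bigl(\overline{C^{(\bj)}\times T},\ W_\bj\otimes\bigotimes_i\cN_i^{(j_i)}\Bigr).
\end{equation}

We first identify the line bundle in \eqref{eq:chij}. By the seesaw principle and the normalization of $\cU$ at $x_0$,
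$$\cN_i\cong(\epsilon\times1)^*\cP_T\otimes A_i,\qquad A_i:=\cU_t\otimes L_i^{-1}\in\Pic(\overline C).$$
Let $u:C^{(\bj)}\to J$ be the sum of the Abel--Jacobi maps, and put $\cN=\bigotimes_iA_i^{(j_i)}$. By additivity of $\cP$, the bundles $\bigotimes_i\cN_i^{(j_i)}$ and $(u\times1)^*\cP_T\otimes\cN$ become isomorphic on the finite cover $C^{|\bj|}\times T$, where $|\bj|=\sum j_i$. They are thus numerically equivalent, and may be interchanged in \eqref{eq:chij}.

We now identify the support of $W_\bj$. At each point of $Z$, the quotient $\cQ$ is supported on a single fibre of $f$. Hence the cohomology of $W_\bj$ is supported on $B\times T$, where $B\subset C^{(\bj)}$ is the reduced image of the $|\bj|$-fold fibre product
$$C\times_{\PP^1}\cdots\times_{\PP^1}C.$$
For $\bj=0$, the scheme $B$ is a point. The fibre product is finite and flat over $\PP^1$, and its fibre over $0$ is a disjoint union of copies of $\Spec k$. Each of its irreducible components therefore has a smooth $k$-point. It follows that $\dim B\leq1$, and that the normalization of each one-dimensional component of $B$ has a $k$-point.

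The cohomology sheaves of $W_\bj$ have finite filtrations whose quotients are coherent sheaves on $B\times T$. Proposition~\ref{prop:euler} now shows that $N\mid\chi_\bj$.
\end{proof}

\subsection{Applying the diagonal}
We say that $M$ has a \emph{decomposition of the diagonal} if there are a point $s\in M(k)$, prime divisors $D_i\subset M$, and cycles $\Gamma_i$ supported on $D_i\times M$, such that
\begin{equation}\label{eq:diagonal}
\Delta_M=M\times\{s\}+\sum_i\Gamma_i\quad\text{in }\CH_{\dim M}(M\times M).
\end{equation}
This property is preserved by field extension. It holds when $M$ is retract rational, by \cite[Proposition~1.4 and Lemme~1.5]{CTP16} and the Lang--Nishimura lemma.

\begin{lemma}\label{lem:curves}
For every extension $K/k$ and every one-cycle $\Gamma$ on $M_K$, we have $(H\cdot\Gamma)\,\tau_K=0$.
\end{lemma}

\begin{proof}
We may take $\Gamma$ to be an integral curve. The derived direct image of $\cE|_{\sC\times\Gamma}$ on $\sC_K$ is a twisted perfect complex of rank $\rho=H\cdot\Gamma+r\chi(\cO_\Gamma)$. Its determinant is a line bundle of weight $\rho$, so $\rho\alpha_K=0$. Since $r\alpha=0$, the assertion follows.
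\end{proof}

\begin{theorem}\label{thm:obstruction}
In Setup~\ref{split}, if $M$ has a decomposition of the diagonal, then $\theta\tau=0$.
\end{theorem}

\begin{proof}
Intersect \eqref{eq:diagonal} with $\pr_2^*H$ and push forward to the first factor. This gives
$$H=\sum_in_iD_i\quad\text{in }\Pic(M),$$
where $n_i$ is the $H$-degree of the fibre of $\Gamma_i$ over the generic point of $D_i$. That fibre is a one-cycle on $M_{k(D_i)}$, so $n_i\tau_{k(D_i)}=0$ by Lemma~\ref{lem:curves}.

Suppose that a prime $p$ divides $N$. Then $p\mid r$. By Lemma~\ref{lem:degree}, there is an index $i$ for which both $n_i$ and $D_i\cdot\ell$ are prime to $p$. The order $m_i$ of $\tau_{k(D_i)}$ is then prime to $p$. The torsor $T_{k(D_i)}$ contains a $J[m_i]$-torsor, and hence a closed point of degree $e$ prime to $p$. Theorem~\ref{thm:divisor} gives $p\mid e(D_i\cdot\ell)$, a contradiction. Thus $N=1$.
\end{proof}

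\section{Torelli theorems for the function field}\label{sec:torelli}
In this section, we remove the auxiliary conditions of Setup~\ref{split} and prove the theorems of the introduction.

\subsection{The stable rationality criterion}

\begin{lemma}\label{lem:reduction}
In Setup~\ref{setup}, suppose that $\End_k(J)=\ZZ$ and $M(k)\neq\varnothing$. There is an extension $F/k$ over which Setup~\ref{split} holds and for which $H^1(k,J)[r]\to H^1(F,J)$ is injective. If $k$ is henselian and discretely valued with algebraically closed residue field, then $F$ can be taken to be the perfect closure of $k$.
\end{lemma}

\begin{proof}
Choose $s\in M(k)$. Pass successively to the function fields of Brauer--Severi varieties for $\alpha(x_0)$ and for the fibre of $\cM\to M$ over $s$. Then $\alpha(x_0)=0$, and $s$ is represented by a twisted bundle $E$. Lemma~\ref{lem:universal} supplies $\cE$.

Choose a multiple $n\geq2g$ of $r$, and consider
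$$\Bigl\{(x_1,\ldots,x_n,A)\in C^n\times\Pic^{n/r}_{C/k}\ :\ A^{\otimes r}\cong\cO\bigl({\textstyle\sum_{i=1}^n}x_i\bigr)\Bigr\}.$$
This scheme is finite \'etale over $C^n$. Let $X$ be its connected component through the rational point $(x_0,\ldots,x_0,\cO(\frac nrx_0))$. Over $k(X)$ we have distinct rational points $x_1,\ldots,x_n$ and a line bundle $A$ as above. The system $|A^{\otimes r}|$ is base-point-free and the field is infinite, so some member is disjoint from $\sum x_i$. These two divisors define $f$, and we take $E_0=E\otimes A$.

Finally, pass to the perfect closure. This changes neither $\End(J)$ nor the order of an $r$-torsion class. Lemma~\ref{lem:basechange} gives the same conclusion for the preceding extensions.

In the henselian case, $\Br(k)=0$, and $X(k)$ is Zariski dense by the implicit function theorem. So only the last extension is needed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{allperiods}]
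Let $M$ be retract rational, and take $F$ as in Lemma~\ref{lem:reduction}. Theorem~\ref{thm:obstruction} gives $\theta\tau_F=0$. By Proposition~\ref{prop:detect}, we have $(g-1)\tau_F=0$, and hence $(g-1)\tau=0$.

Now let $k$ be a number field with $\End(J_{\bar k})=\ZZ$. Let $\Sigma$ consist of the infinite places, the places of bad reduction of $C$, and the places dividing $g-1$. For $v\notin\Sigma$, repeat the argument over the maximal unramified extension $k_v^{\mathrm{nr}}$ of the completion. The last assertion of Lemma~\ref{lem:reduction} and Proposition~\ref{prop:detect}(2) show that $\tau$ vanishes there. The group $J(k_v^{\mathrm{nr}})$ is $(g-1)$-divisible, so any lift of $\tau$ to $H^1(k,J[g-1])$ is unramified at $v$. There are only finitely many classes in this group unramified outside $\Sigma$, and $\Sigma$ depends only on $C$.
\end{proof}

\subsection{Proving the Torelli theorems}

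\begin{proof}[Proof of Theorem~\ref{main}]
(1) If $\alpha$ is constant, then $M$ is stably rational by Corollary~\ref{cor:positive}(2), and stable rationality implies retract rationality. Suppose that $M$ is retract rational. In case (A), Theorem~\ref{allperiods} gives $\tau=0$. In case (B), we also have $\End_k(J)=\ZZ$. Choose $x_0$ to be a complex point, and take $F$ as in Lemma~\ref{lem:reduction}. Theorem~\ref{thm:obstruction} and Proposition~\ref{prop:detect}(1) give $\tau_F=0$, so $\tau=0$.

(2) Let $T'$ be the $J'$-torsor attached to $M'$, with class $\tau'$, and put $F=k(T')$. Since $\tau'_F=0$, the variety $M'_F$ is stably rational by Corollary~\ref{cor:positive}(2). Hence so is $M_F$. The pair $(C_F,\alpha_F)$ is still admissible, so part (1) gives $\tau_F=0$. By Lemma~\ref{lem:basechange}, $\tau=\phi_*\tau'$ for some $\phi:J'\to J$. If $\tau\neq0$, then $\phi\neq0$, and $\phi$ is surjective because $J$ is $k$-simple.

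(3) By part (2), we have $g'\geq g$. Also $r\mid r'$, since $\tau$ has order $r$ and $r'\tau'=0$. The equality of dimensions
$$(r^2-1)(g-1)=(r'^2-1)(g'-1)$$
forces $r=r'$ and $g=g'$. So $\phi$ is an isogeny, and isogeny-rigidity gives $\sigma:C\xrightarrow{\sim}C'$. After identifying the curves by $\sigma$, the homomorphism $\phi$ is an integer. Thus $\tau\in\langle\tau'\rangle$. As $\tau$ has order $r$ and $r\tau'=0$, the two classes generate the same subgroup.
\end{proof}

\begin{lemma}\label{lem:rigid}
The curve $C$ is isogeny-rigid in each of the following cases.
\begin{enumerate}
\item $\operatorname{char}k=0$, $\End_k(J)=\ZZ$, and $J[p]$ is an irreducible Galois module for every prime $p$.
\item $k\supset\CC$, and $C$ is the base change of a very general complex curve $C_0$ of genus at least $4$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Torelli theorem over $k$ \cite{Ser01}, two curves whose principally polarized Jacobians are $k$-isomorphic are themselves $k$-isomorphic. Let $J'$ be a Jacobian which is the quotient of $J$ by a finite Galois-stable subgroup.

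In case (1), every nonzero such subgroup contains some $J[p]$. By induction it equals $J[m]$ for some $m$. Hence $J'\cong J$, and $J$ has only one principal polarization over $k$.

In case (2), the subgroup is constant. So $J'$ and its polarization descend to $\CC$, where they form the polarized Jacobian of a complex curve. By Bardelli--Pirola \cite{BP89}, a curve whose Jacobian is isogenous to that of a very general curve $C_0$ of genus at least $4$ is isomorphic to $C_0$. Hence $J'\cong J$ as polarized varieties over $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classification}]
By Tsen's theorem $\Br(k)=0$, so $\lambda_C$ is injective. Suppose that the two spaces are stably birational. Theorem~\ref{main}(2) gives a surjection $J'\to J$, which is an isogeny because $C'$ has genus at most $g$. By Lemma~\ref{lem:rigid}, we may identify $C'$ with $C$. Both pairs are now admissible, and $\End_k(J)=\ZZ$. Applying Theorem~\ref{main}(2) in both directions gives $\langle\alpha\rangle=\langle\alpha'\rangle$.

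Conversely, both spaces are geometrically rational \cite{KS99}, so they have $k$-points by the theorem of Graber--Harris--Starr \cite{GHS03}. These points lift to the moduli stacks because $\Br(k)=0$. If $C=C'$ and $\langle\alpha\rangle=\langle\alpha'\rangle$, then Corollary~\ref{cor:positive}(1) shows that the spaces are stably birational.
\end{proof}

\end{document}
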